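\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{An extremal types theorem for the maximum interpoint distance and other $U$-max-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximum of an i.i.d.\ sample has only three possible types of limit law. The diameter of a sample, and more generally the maximum of a kernel over all subsets of a fixed size, can have others, which have been found one model at a time. We determine all limit laws of such $U$-max-statistics, with no assumption on the sample space, the distribution, the kernel or the norming constants. They are exactly the mixtures $\E[H^Z]$ of powers of a Gumbel, Weibull or Fr\'echet law $H$ in which the Laplace transform of $Z$ satisfies an explicit growth condition. In particular, every limit law of the diameter, in any metric space, is a randomly shifted Gumbel law or a randomly scaled Weibull or Fr\'echet law. The starting point is an exact mixture formula for samples of Poisson size.
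\end{abstract}

\section{Introduction and main results}

Let $X_1,X_2,\ldots$ be i.i.d.\ random points in a separable metric space $(S,\rho)$, and let
\begin{equation}
D_n:=\max_{1\le i<j\le n}\rho(X_i,X_j)
\end{equation}
be the diameter of the first $n$ of them. We ask which distributions can appear as limits of $(D_n-a_n)/b_n$.

Limit theorems are known for many particular models in $\R^d$. Gumbel limits were found by Matthews and Rukhin \cite{MR} (normal distribution), Henze and Klein \cite{HK} (Kotz distribution) and Jammalamadaka and Janson \cite{JJ} (spherically symmetric distributions with regular light tails). Weibull limits were found by Mayer and Molchanov \cite{MM} (balls), and recently by Henze \cite{H} and Henze and Jammalamadaka \cite{HJ} (ellipsoids with several longest axes).

Other models lead outside the classical families. Appel, Najim and Russo \cite{ANR} obtain convolutions of two Weibull laws. Functionals of Poisson processes appear for power-law tails (a result found also by Henze and Lao; see \cite{JJ}, Section~5.2), in Demichel, Fermin and Soulier \cite{DFS} (elliptical distributions) and in Schrempp \cite{S} (smooth bodies with a unique diameter). Jammalamadaka and Janson \cite{JJ} ask for descriptions of such limits, and ask what happens without symmetry and for other norms. On the line, $D_n$ is the sample range, whose weak limits were studied by de Haan \cite{dH}. We know of no earlier general description of the possible limits, even in the plane.

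The natural setting for the question is that of the $U$-max-statistics of Lao and Mayer \cite{LM}. Let the $X_i$ take values in any measurable space $S$, let $h\colon S^k\to\R$ be symmetric and measurable, and put
\begin{equation}\label{M}
M_n:=\max_{1\le i_1<\cdots<i_k\le n}h(X_{i_1},\ldots,X_{i_k}),
\end{equation}
with $M_n:=-\infty$ for $n<k$. We call $k$ the degree. The diameter has degree~2, as does the negative of the minimum interpoint distance. The largest volume of a simplex spanned by a sample in $\R^d$ and the radius of the smallest enclosing ball have degree $d+1$. A nondegenerate distribution function $G$ is a \emph{limit law of degree $k$} if $(M_n-a_n)/b_n$ converges in distribution to $G$ for some statistic (\ref{M}) and some constants $a_n$ and $b_n>0$.

Let $Z$ be a random variable with values in $(0,\infty)$ and Laplace transform $L(s):=\E e^{-sZ}$, and let $\alpha>0$. Consider the distribution functions
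\begin{align}
&L(e^{-x}),&&-\infty<x<\infty&&\text{(mixed Gumbel)},\label{gum}\\
&L(|x|^{\alpha}),&&-\infty<x\le0&&\text{(mixed Weibull)},\label{wei}\\
&L(x^{-\alpha}),&&0<x<\infty&&\text{(mixed Fr\'echet)}.\label{fre}
\end{align}
They belong to a Gumbel variable shifted by $\log Z$, a Weibull variable multiplied by $Z^{-1/\alpha}$ and a Fr\'echet variable multiplied by $Z^{1/\alpha}$, with $Z$ independent in each case. The theorem of Fisher, Tippett and Gnedenko (see \cite{LLR}) says that the limit laws of degree~1 are, up to type, those with constant $Z$. We show that every limit law of every degree has one of these three forms, and we identify the variables $Z$ that occur.

\subsection{Notation}
Two laws have the same type if they differ by an increasing affine map. We put
\begin{equation}
\Psi(s):=-\log L(s),\qquad \iota(s):=\frac{s\Psi'(s)}{\Psi(s)},\qquad s>0.
\end{equation}
Since $\Psi$ is increasing and concave with $\Psi(0)=0$, we have $0<\iota\le1$. We let $N(t)$ be a Poisson variable with mean $t$, independent of the $X_i$.

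A function $f$ on $(0,\infty)$ is completely monotone if $(-1)^jf^{(j)}\ge0$ for all $j\ge0$. A positive function with completely monotone derivative is a Bernstein function. We use the following facts from \cite{SSV}, Chapters 1, 3 and~6. The completely monotone functions are the Laplace transforms of measures on $[0,\infty)$, and they are closed under sums, products and pointwise limits. If $f$ is completely monotone and $B$ is a Bernstein function, then $f\circ B$ is completely monotone. A positive function on $(0,\infty)$ is a Bernstein function if it extends analytically to $\mathbb C\setminus(-\infty,0]$ and the extension maps the upper half-plane into itself.

\subsection{Main results}
The classification is as follows. Its two parts are proved in Sections \ref{Snec} and~\ref{Ssuf}.

\begin{theorem}\label{T1}
A nondegenerate law is a limit law of some degree if and only if it has the type of \eqref{gum}, \eqref{wei} or \eqref{fre} for some $Z$ with
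\begin{equation}\label{cond}
\inf_{s>0}\iota(s)>0.
\end{equation}
More precisely:
\begin{enumerate}
\item[(i)] Every limit law of degree $k$ has one of these types, with
\begin{equation}\label{ratio}
\sup_{s>0}\iota(s)\le k\inf_{s>0}\iota(s).
\end{equation}
\item[(ii)] If \eqref{cond} holds, then \eqref{gum}, \eqref{wei} and \eqref{fre} are limit laws, for every $\alpha>0$, of a degree that depends only on $\inf\iota$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $k=1$, (\ref{ratio}) makes $\iota$ constant. Then $\Psi$ is a multiple of a power of $s$, and we recover the classical theorem. For $k=2$, part~(i) applies to $D_n$ for every distribution and every metric. For any $k$, a limit law is supported by a line or a half-line and has a positive real analytic density in its interior. Neither the normal nor the logistic law is ever a limit.
\end{remark}

\begin{remark}
Mixtures of extreme value laws are familiar for exchangeable sequences and for random sample sizes; see Berman \cite{B} and Barndorff-Nielsen \cite{BN}. There the mixing variable is part of the model. In (\ref{M}), terms with disjoint index sets are independent, and the model has no such common random parameter.
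\end{remark}

The source of the mixing variable is an identity that holds before any limit is taken. It is proved in Section~\ref{Sexact}.

\begin{theorem}\label{T2}
For every statistic \eqref{M} and every $x\in\R$ there is a random variable $Z_x$ with values in $[0,\infty)$ such that
\begin{equation}\label{exact}
\PP(M_{N(t)}\le x)=\E\exp(-t^kZ_x)\qquad\text{for all }t>0.
\end{equation}
Its mean is $\PP(M_k>x)/k!$. Furthermore, for all $n\ge1$,
\begin{equation}\label{fixedn}
\bigl|\PP(M_n\le x)-\E\exp(-n^kZ_x)\bigr|\le k/\sqrt n.
\end{equation}
\end{theorem}

\begin{remark}
The expected number of $k$-subsets of the Poisson sample on which $h>x$ is $t^k\E Z_x$. Thus the usual Poisson approximation amounts to replacing $Z_x$ by its mean. With a random parameter the formula is exact, however strong the dependence, and one random variable serves all sample sizes.
\end{remark}

Section~\ref{Sex} contains examples, and Section~\ref{Sfurther} lists what remains open.

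\section{Examples}\label{Sex}

\begin{example}
For the standard normal distribution in $\R^d$, $d\ge2$, the diameter has a Gumbel limit \cite{MR}. Let $x_n:=a_n+b_nx$ be the corresponding levels. Replacing $n$ by $tn$ shifts the limit by $2\log t$, so $\PP(D_{N(tn)}\le x_n)\to\exp(-t^2e^{-x})$. By (\ref{exact}), $n^2Z_{x_n}\to e^{-x}$ in probability. On the other hand, the expected number of pairs at distance more than $x_n$ tends to infinity, as observed in \cite{JJ}. The first moment fails here because $n^2Z_{x_n}$ is not uniformly integrable.
\end{example}

\begin{example}
For a normal sample on the line, the limit of the range is the sum of two independent Gumbel variables. This is (\ref{gum}) with $1/Z$ exponential, so $L(s)=2\sqrt s\,K_1(2\sqrt s)$, where $K_1$ is the modified Bessel function. Here $\iota(s)\to1$ as $s\to0$ and $\iota(s)\to1/2$ as $s\to\infty$. Hence the factor $2$ in (\ref{ratio}) is best possible for diameters.
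\end{example}

\begin{example}
Let $X_1$ be spherically symmetric with $\PP(|X_1|>x)\sim x^{-\alpha}$. Then $n^{-1/\alpha}D_n$ converges in distribution to the diameter $D$ of a Poisson process with intensity proportional to $|\mathbf x|^{-\alpha-d}$; see \cite{JJ}, Section~5.2. By Theorem~\ref{T2},
\[
\PP(D\le t^{-1/\alpha})=\lim_{n\to\infty}\PP(D_{N(tn)}\le n^{1/\alpha})
\]
is completely monotone in $t^2$. Thus $\PP(D\le x)=L(x^{-2\alpha})$ for some $L$, so $D$ is distributed as a Fr\'echet variable of index $2\alpha$ times an independent factor.

For uniform points in a noncircular ellipse, the norming is $b_n=n^{-2/3}$ \cite{JJ,S}. The same argument shows that the limit law is $L(|x|^3)$ for some $L$.
\end{example}

\begin{example}
Already in the unit disc there are explicit limit laws with arbitrarily many parameters. Let $d_1,d_2,\ldots$ be a positive sequence with period $m$. Put $q_j:=e^{-\sqrt j}$, $p_j:=q_j/\sqrt j$ and $u_j:=(\cos(1/j),\sin(1/j))$. For all large $j$, place mass $q_j$ at $u_j$ and mass $p_j$ at $-(1-q_j/d_j)u_j$. Place the remaining mass at the origin.

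With probability tending to $1$, only atoms with $j\le4\log^2n$ are sampled. Two of these with different indices are at distance at most $2-c\log^{-8}n$. Hence, for $x>0$,
\[
\PP\bigl(n(2-D_{N(n)})>x\bigr)=\prod_{j\colon nq_j\le xd_j}\bigl(1-(1-e^{-np_j})(1-e^{-nq_j})\bigr)+o(1).
\]
In this product $np_j\to0$ uniformly, and $nq_j-nq_{j+m}\sim mnp_j/2$. Taking logarithms gives a Riemann sum for $\int_0^{xd_i}(1-e^{-v})\,dv$ in each residue class $i$ modulo $m$. Using (\ref{fixedn}), we obtain
\[
\PP\bigl(n(2-D_n)>x\bigr)\to\exp\Bigl(-\frac2m\sum_{i=1}^m\bigl(e^{-xd_i}-1+xd_i\bigr)\Bigr).
\]
\end{example}

\section{Proof of Theorem \ref{T2}}\label{Sexact}

Write $F_t(x):=\PP(M_{N(t)}\le x)$. We begin with a finite version of (\ref{exact}).

\begin{lemma}\label{Lcm}
Let $\mathcal H$ be a family of subsets, each of size at most $k$, of a finite set $V$. Let the random set $R_t$ contain each $v\in V$ independently with probability $1-e^{-t\mu_v}$, where $\mu_v\ge0$. Then
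\[
\varphi(t):=\PP(R_t\text{ contains no member of }\mathcal H)
\]
is a completely monotone function of $u=t^k$.
\end{lemma}

\begin{proof}
We use induction on $|V|$. We allow $\emptyset\in\mathcal H$, in which case $\varphi=0$. If $V$ is empty, then $\varphi$ is constant. In general, the Margulis--Russo formula gives
\[
-\varphi'(t)=\sum_{v}\mu_ve^{-t\mu_v}\,\PP(v\text{ is pivotal}),
\]
where $v$ is pivotal if $R_t\cup\{v\}$ contains a member of $\mathcal H$ and $R_t\setminus\{v\}$ does not.

Order the members that contain $v$, and split this event according to the first of them, $A$, for which $A\setminus\{v\}\subseteq R_t$. Given this inclusion, what remains to be required is that $R_t\setminus A$ contains none of the sets $A'\setminus A$, where $A'\in\mathcal H$ either does not contain $v$ or precedes $A$. These are subsets of $V\setminus A$ of size at most $k$. By induction, the probability $\varphi_{v,A}(t)$ of this requirement is completely monotone in $u$. Now
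\[
-\frac{d\varphi}{du}=\frac1k\sum_v\sum_{A\ni v}\mu_ve^{-t\mu_v}\;t^{|A|-k}\;\varphi_{v,A}(t)\prod_{w\in A\setminus\{v\}}\frac{1-e^{-t\mu_w}}{t}.
\]
The factors other than $\varphi_{v,A}$ are completely monotone in $t$. They are therefore completely monotone in $u$, because $t=u^{1/k}$ is a Bernstein function. So $-d\varphi/du$ is completely monotone, and since $\varphi\ge0$, so is $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\mu$ be the law of $X_1$. The set $\{h>x\}$ can be approximated arbitrarily well in $\mu^{\otimes k}$-measure by a symmetric union of products of cells of a finite partition of $S$. By attaching independent uniform labels to the points we may make all cells small. We may then discard the products in which a cell is repeated.

An error of measure $\eta$ changes $F_t(x)$ by at most $t^k\eta$. For the approximating set we are in the situation of Lemma~\ref{Lcm}, with $R_t$ the set of occupied cells. Hence $F_t(x)$ is completely monotone in $t^k$. As $t\to0$,
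\[
F_t(x)=1-t^k\,\PP(M_k>x)/k!+O(t^{k+1}).
\]
This gives (\ref{exact}) and the value of $\E Z_x$.

If $m\le n$, a uniformly random $m$-subset of $\{1,\ldots,n\}$ fails to contain a given $k$-subset with probability at most $k(n-m)/n$. Thus $0\le\PP(M_m\le x)-\PP(M_n\le x)\le k(n-m)/n$. Consequently,
\begin{equation}\label{depo}
|F_t(x)-\PP(M_n\le x)|\le k\,\E|N(t)-n|/n\le k\bigl(\sqrt t+|t-n|\bigr)/n,
\end{equation}
which contains (\ref{fixedn}).
\end{proof}

We shall also need two inequalities. The upper bound is a form of the increasing failure rate average property of Birnbaum, Esary and Marshall \cite{BEM}.

\begin{lemma}\label{Lpow}
For $s\ge1$ we have $F_t(x)^{s^k}\le F_{st}(x)\le F_t(x)^s$.
\end{lemma}

\begin{proof}
The lower bound follows from (\ref{exact}) and Jensen's inequality. For the upper bound we may assume by continuity that $s=m/j$ with integers $m\ge j$. Write a Poisson sample of mean size $st$ as the union of $m$ independent samples of mean size $t/j$, arranged in a cycle. Let $I_i$ indicate that $h\le x$ on all $k$-subsets of the $j$ consecutive samples starting with the $i$th. Then $F_{st}(x)\le\E\prod_iI_i$.

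Finner's inequality \cite{F} states that $\E\prod_iI_i\le\prod_i\|I_i\|_j$ for nonnegative functions of independent variables, if each variable enters at most $j$ of the functions. Here the right-hand side is $F_t(x)^{m/j}$.
\end{proof}

\section{Proof of Theorem \ref{T1}(i)}\label{Snec}

For $k=1$ the law of $M_{2n}$ is determined by that of $M_n$, and this gives a functional equation for $G$. For $k\ge2$ there is no such equation, and we cannot assume that the norming constants vary regularly. We use analyticity instead.

Let $\cC$ be the class of functions $f\colon\R\to[0,1]$ such that $f(\sigma)$ is completely monotone in $e^{k\sigma}$ and
\[
f(\sigma)^{s^k}\le f(\sigma+\log s)\le f(\sigma)^s,\qquad \sigma\in\R,\ s\ge1.
\]
By Section~\ref{Sexact}, $\cC$ contains each function $\sigma\mapsto F_{te^\sigma}(x)$. It is closed under pointwise limits. A member of $\cC$ is identically $0$, identically $1$, or a decreasing bijection of $\R$ onto $(0,1)$. In the last case we call it proper, and then
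\begin{equation}\label{deriv}
f\log(1/f)\le-f'\le kf\log(1/f).
\end{equation}
In particular, all members of $\cC$ are $k$-Lipschitz. Being Laplace transforms in $e^{k\sigma}$, they extend analytically to the strip $|\im\sigma|<\pi/(2k)$, with modulus at most $1$.

Throughout this section, $G$ is a limit law of degree $k$.

\begin{lemma}\label{Laff}
There are increasing affine maps $g_\sigma$, $\sigma\in\R$, with $g_0$ the identity, such that $\sigma\mapsto G(g_\sigma x)$ belongs to $\cC$ for every $x$.
\end{lemma}

\begin{proof}
By (\ref{depo}), $F_t(a_{\lfloor t\rfloor}+b_{\lfloor t\rfloor}\,\cdot\,)\to G$ weakly as $t\to\infty$. Put $G_{n,\sigma}(x):=F_{ne^\sigma}(a_n+b_nx)$. By Lemma~\ref{Lpow}, $G_{n,\sigma}$ lies between two fixed positive powers of $G_{n,0}$. Hence, for each $\sigma$, the sequence $G_{n,\sigma}$ is tight and its limit points are nondegenerate.

Choose a subsequence along which it converges weakly for all rational $\sigma$. By the Lipschitz bound it then converges for all $\sigma$, say to $G_\sigma$. By Khintchine's convergence of types theorem (\cite{LLR}, Section~1.2), $G_\sigma=G\circ g_\sigma$ with $g_\sigma$ increasing and affine. For $x$ outside a countable set, $G_{n,\sigma}(x)\to G_\sigma(x)$ for all rational $\sigma$, and hence for all $\sigma$. So $\sigma\mapsto G_\sigma(x)$ is in $\cC$ for these $x$, and by right continuity for all $x$.
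\end{proof}

\begin{lemma}\label{Lthree}
The function $G$ is continuous. After a translation, $J:=\{x\colon0<G(x)<1\}$ is $\R$, $(-\infty,0)$ or $(0,\infty)$. Let $\tilde G(y)$ be $G(y)$, $G(-e^{-y})$ or $G(e^y)$, respectively. Then $\tilde G$ is strictly increasing, and there is an increasing homeomorphism $\beta$ of $\R$, with $\beta(0)=0$, such that
\begin{equation}\label{fy}
f_y(\sigma):=\tilde G(y-\beta(\sigma))
\end{equation}
is a proper member of $\cC$ for every $y$.
\end{lemma}

\begin{proof}
The set $J$ is nonempty because $G$ is nondegenerate. The function $\sigma\mapsto G(g_\sigma x)$ is proper exactly when $x\in J$. Thus $G$ takes every value in $(0,1)$, so $G$ is continuous and $J$ is an open interval. It also follows that $g_\sigma J=J$, and that $g_\sigma$ has no fixed point in $J$ when $\sigma\ne0$.

The only increasing affine map of a bounded interval onto itself is the identity, so $J$ is unbounded. If $J=\R$, each $g_\sigma$ is a translation. If $J$ is a half-line, each $g_\sigma$ is a dilation about its endpoint. In all cases $g_\sigma$ becomes a translation $y\mapsto y-\beta(\sigma)$ in the new coordinate, so the functions (\ref{fy}) are proper members of $\cC$.

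It follows that $\beta$ is strictly increasing and unbounded in both directions. If $\beta$ jumped from $\beta_-$ to $\beta_+$, the continuity of $f_y$ would give $\tilde G(y-\beta_-)=\tilde G(y-\beta_+)$ for all $y$. This is impossible for a distribution function. Hence $\beta$ is a homeomorphism, and (\ref{fy}) shows that $\tilde G$ is strictly increasing.
\end{proof}

\begin{lemma}\label{Lana}
There are $c,r>0$ such that $\gamma:=\beta^{-1}$ extends analytically to $|\im y|<r$, and $0<\im\gamma(y)\le c^{-1}\im y$ when $0<\im y<r$.
\end{lemma}

\begin{proof}
Fix $\sigma_0\in\R$, let $y_0:=\beta(\sigma_0)$, and put
\[
A(\sigma):=\int_{y_0}^{y_0+1}f_y(\sigma)\,dy,\qquad B(\sigma):=f_{y_0+1}(\sigma)-f_{y_0}(\sigma).
\]
Both functions are analytic and bounded by $2$ in $|\im\sigma|<\pi/(2k)$. (The extension of $f_y$ depends continuously on $y$, by Vitali's theorem.) For real $\sigma$, $A(\sigma)$ is the value at $x=y_0-\beta(\sigma)$ of the function $x\mapsto\int_x^{x+1}\tilde G$, which has a continuous positive derivative. Hence $\beta$ is differentiable, and
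\[
\beta'=-A'/B.
\]
Moreover, $B(\sigma_0)=\tilde G(1)-\tilde G(0)$, and $-A'(\sigma_0)\ge\int_0^1\tilde G\log(1/\tilde G)$ by (\ref{deriv}). These two positive constants do not depend on $\sigma_0$. By Cauchy's estimates there are $c,r_0>0$, independent of $\sigma_0$, such that $-A'/B$ is analytic with real part at least $c$ in $|\sigma-\sigma_0|<r_0$.

Thus $\beta$ extends analytically to $|\im\sigma|<r_0$, with $\re\beta'\ge c$. In this strip $|\beta(\sigma)-\beta(\sigma')|\ge c|\sigma-\sigma'|$. So $\beta$ is injective, and its image contains the disc of radius $r:=cr_0$ about each real point. Its inverse satisfies $\re\gamma'>0$ and $|\gamma'|\le1/c$, and integration along vertical segments completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(i)]
Choose $\alpha>\max(\pi/r,k/c)$ and put
\[
B_*(s):=\exp\bigl(k\gamma(\alpha^{-1}\log s)\bigr).
\]
By Lemma~\ref{Lana}, $B_*$ is analytic in $\mathbb C\setminus(-\infty,0]$, is positive on $(0,\infty)$, and maps the upper half-plane into itself. It is therefore a Bernstein function. Write $f_0(\sigma)=L_0(e^{k\sigma})$ with $L_0$ completely monotone, and let $L:=L_0\circ B_*$. Then $L$ is completely monotone, and
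\[
\tilde G(y)=f_0(\gamma(-y))=L(e^{-\alpha y}).
\]
In particular $L(0+)=1$ and $L(\infty)=0$, so $L$ is the Laplace transform of a variable with values in $(0,\infty)$. Returning to $G$, we obtain the three types (\ref{gum})--(\ref{fre}).

Finally, $\tilde G'(y)=\alpha\,\iota(e^{-\alpha y})\,\tilde G(y)\log(1/\tilde G(y))$. Applying (\ref{deriv}) to $f_y$ at $\sigma=0$ gives $1\le\alpha\beta'(0)\iota(s)\le k$ for all $s>0$. This proves (\ref{ratio}), and hence (\ref{cond}).
\end{proof}

\section{Proof of Theorem \ref{T1}(ii)}\label{Ssuf}

A subset of $(0,\infty)^3$ is increasing if it is closed under increasing any coordinate. Let $E_1,E_2,E_3$ be independent standard exponential variables. We deduce part~(ii) from the following result.

\begin{theorem}\label{T3}
Suppose that $0<\delta\le\iota(s)\le1/2$ for all $s$. For every integer $k\ge k_0(\delta)$ there is an increasing Borel set $U\subset(0,\infty)^3$ such that
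\begin{equation}\label{Uset}
\PP\bigl((E_1/t,\,E_2/t,\,E_3/t^k)\in U\bigr)=L\bigl(\sqrt{2t^k}\bigr),\qquad t>0.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T1}(ii)]
The function $L(\sqrt s)$ is again a Laplace transform, and its index function is $\iota(\sqrt s)/2$. Apply Theorem~\ref{T3} to it, and put
\[
T(a,b,c):=\sup\{t>0\colon(a/t,\,b/t,\,c^k/t^k)\in U\}.
\]
Since $U$ is increasing and is neither empty nor all of $(0,\infty)^3$, we have $0<T<\infty$. The function $T$ is nondecreasing in each variable and homogeneous of order $1$, and is therefore continuous. By (\ref{Uset}) and the continuity of $L$,
\[
\PP\bigl(T(E_1,E_2,E_3^{1/k})>t\bigr)=L\bigl((2t^k)^{1/4}\bigr).
\]

Let $X_i=(X_{i1},X_{i2},X_{i3})$ be uniform on $(0,1)^3$. Writing $\{\cdot\}$ for the fractional part, put
\[
\xi_1:=\min_{i\le n}X_{i1},\qquad \xi_2:=\min_{i\le n}X_{i2},\qquad
\xi_3:=\min_{i_1<\cdots<i_k\le n}\Bigl(\frac{\{X_{i_13}+\cdots+X_{i_k3}\}}{k!}\Bigr)^{1/k}.
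\]
By Silverman and Brown \cite{SB}, the number of $k$-subsets of the sample with a given property is asymptotically Poisson if its mean converges and two subsets sharing $k-1$ points both have the property with probability $o(n^{1-2k})$. The fractional parts above are uniform and pairwise independent, so this gives $(n\xi_3)^k\to E_3$ in distribution. Hence $n(\xi_1,\xi_2,\xi_3)\to(E_1,E_2,E_3^{1/k})$ in distribution.

Let $W_n:=(2T(\xi_1,\xi_2,\xi_3)^k)^{1/4}$. Then $\PP(n^{k/4}W_n>w)\to L(w)$. The three minima involve at most $k+2$ sample points, and $T$ is monotone. So $W_n$ is the minimum, over all $(k+2)$-subsets of the sample, of the same quantity computed from the subset alone. Therefore $-\log W_n$, $-W_n^{1/\alpha}$ and $W_n^{-1/\alpha}$ are $U$-max-statistics of degree $k+2$. Their limit laws are (\ref{gum}), (\ref{wei}) and (\ref{fre}).
\end{proof}

It remains to prove Theorem~\ref{T3}. The set $U$ will have the form $\{r_1>V(r_1+r_2,y)\}$. We obtain $V$ by solving a fractional differential equation and stopping the solution when it reaches an obstacle. The identity (\ref{Uset}) will hold by construction. Monotonicity in the first variable comes from the familiar principle that stopping at such an obstacle produces a supersolution. Monotonicity in $y$ requires estimates.

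Put $\eps:=1/k$, $\eta:=2\eps$ and $\omega:=\eta^{1/4}$. From now on, positive constants $c,C$ and the constants in $O(\cdot)$ and $\asymp$ depend only on $\delta$, and $k$ is large in terms of $\delta$. In particular $\eta<\delta$. We write $\vt:=y\,\partial/\partial y$, and
\[
\cD f(y):=\frac1{\Gamma(1-\eps)}\frac d{dy}\int_0^yf(z)(y-z)^{-\eps}\,dz.
\]
We apply $\cD$ to $C^1$ functions on $(0,\infty)$ such that $f$ and $\vt f$ are $O(y^{-1/3})$ at $0$ and grow at most polynomially. For these, $\cD f$ is continuous, $\cD f(y)$ depends only on the values of $f$ in $(0,y]$, and $\cD$ multiplies the Laplace transform at $u$ by $u^\eps$.

For $r\ge0$, define $H(r,\cdot)$ and $H_0$ by
\begin{equation}\label{H}
\int_0^\infty e^{-uy}H(r,y)\,dy=\frac{e^{ru^\eps}L(\sqrt{2u})}{u^{1+\eps}},\qquad H_0(y):=\frac{y^\eps}{\Gamma(1+\eps)}.
\end{equation}
If $\re u\ge0$ and $|u|\ge1$, then $|L(\sqrt{2u})|\le L(|u|^{1/2})\le\exp(-\Psi(1)|u|^{\delta/2})$. So the transform in (\ref{H}) decays faster than any power of $|u|$, and Laplace inversion gives a smooth function $H$ that vanishes to all orders at $y=0$. The transform of $H_0$ is $u^{-1-\eps}$. Thus
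\begin{equation}\label{pde}
\cD H=\partial_rH,\qquad\cD H_0=1.
\end{equation}
In the inversion integral, substitute $u=w^2/(2y)$ and move the contour to a vertical line. The decay of $L$ justifies this for $|\arg w|\le\pi/3$, and that of $e^{w^2/2}$ for larger arguments. We obtain
\begin{equation}\label{g}
H(r,y)=H_0(y)\,g\bigl(r(2y)^{-\eps},y\bigr),\qquad g(s,y):=\E K(s,Y),\qquad Y:=Z/\sqrt y,
\end{equation}
where, for any $v>0$,
\begin{equation}\label{K}
K(s,x):=\frac{2^\eps\Gamma(1+\eps)}{\pi i}\int_{\re w=v}\exp\bigl(w^2/2-xw+sw^\eta\bigr)\frac{dw}{w^{1+\eta}}.
\end{equation}
Hankel's formula gives $K(0,0)=1$. Taking $v=1$ shows that $g(0,y)\to1$ as $y\to\infty$, and that we may differentiate under the expectation. Here $\vt$ is taken at fixed $s$, and it acts on $K$ as $-\frac x2\partial_x$.

The natural scale at $y$ is the number $\lambda=\lambda(y)>0$ defined by
\begin{equation}\label{lam}
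\lambda=\Psi(m/\sqrt y),\qquad m:=\sqrt{1+\lambda}.
\end{equation}
It exists and is unique because $\iota\le1/2$. Put $\tau:=m^\eta$ and $\Lambda:=\lambda/\tau$. Logarithmic differentiation of (\ref{lam}) gives
\begin{equation}\label{lamreg}
\delta/2\le-\vt\log\lambda\le1/3,\qquad\text{and so}\qquad\Lambda(\theta y)\le\theta^{-1/3}\Lambda(y)\quad(0<\theta\le1).
\end{equation}

We use three lemmas, which are proved at the end of the section.

\begin{lemma}\label{Lg}
Let $y>0$, $0\le s\le\Lambda/\omega$, and let $d$ be a real constant with $|d|\le\Lambda/\omega$. Then, at $(s,y)$,
\[
g>0,\qquad\partial_sg\asymp\tau g,\qquad\vt g\asymp\lambda g,\qquad(d\,\partial_s+\vt)^2g\ge-C\lambda g.
\]
\end{lemma}

\begin{lemma}\label{LR}
We have $-\log g(0,y)\asymp\lambda$. The first $r$ at which $H(r,y)=H_0(y)$ exists, and it defines a smooth decreasing bijection $R(y)$ of $(0,\infty)$.
\end{lemma}

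Define
\[
\Delta(r,y):=\bigl(H_0(y)-H(r,y)\bigr)\mathbf 1\{r<R(y)\},\qquad Q_r(y):=\int_0^r\Delta(r',y)\,dr'\quad(0\le r\le\infty).
\]
Each $Q_r$ is $C^1$, since $\Delta$ vanishes on the curve $r=R(y)$.

\begin{lemma}\label{LV}
The functions $Q_\infty$ and $\vt Q_\infty$ are $O(y^{2\eps}\Lambda)$. The function $V_\infty:=\Delta(0,\cdot)+\cD Q_\infty$ is nonnegative and nonincreasing.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T3}]
Put
\begin{equation}\label{V}
V(r,y):=\Delta(0,y)-\Delta(r,y)+\cD Q_r(y).
\end{equation}
If $r\le R(y)$, then $\Delta=H_0-H$ on $[0,r]\times(0,y]$, because $R$ decreases. By (\ref{pde}), $\cD Q_r(y)=r-H(r,y)+H(0,y)$, and so $V(r,y)=r$.

If $r\ge R(y)$, the nonnegative function $Q_\infty-Q_r$ vanishes on the interval $[R^{-1}(r),\infty)$, which contains $y$. Hence
\[
V(r,y)=V_\infty(y)+\frac{\eps}{\Gamma(1-\eps)}\int_0^{R^{-1}(r)}\frac{Q_\infty(z)-Q_r(z)}{(y-z)^{1+\eps}}\,dz.
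\]
By Lemma~\ref{LV}, $V$ is nonnegative and nonincreasing in both variables in this region. In particular, $0\le V(r,y)\le r$ everywhere.

Let $U:=\{(r_1,r_2,y)\colon r_1>V(r_1+r_2,y)\}$. Every point of $U$ has $r_1+r_2>R(y)$, so $U$ is increasing. With $u:=t^k$, the probability of the complementary event in (\ref{Uset}) is
\begin{equation}\label{compl}
t^2u\int_0^\infty\!\!\int_0^\infty e^{-tr-uy}\,V(r,y)\,dy\,dr.
\end{equation}
Let $\hat\Delta(r)$ be the Laplace transform of $\Delta(r,\cdot)$ at $u$. It is bounded in $r$, as $0\le\Delta\le H_0$. Since $u^\eps=t$, the inner integral in (\ref{compl}) is
\[
e^{-tr}\Bigl(\hat\Delta(0)-\hat\Delta(r)+t\int_0^r\hat\Delta(r')\,dr'\Bigr).
\]
The last two terms cancel on integration over $r$. By (\ref{H}), what remains of (\ref{compl}) is $tu\hat\Delta(0)=1-L(\sqrt{2u})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lg}]
We first estimate $K(s,x)$ for fixed $x\ge0$ by the saddle point method, and then average over $x=Y$.

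\emph{Choice of contour.} For $v\ge\omega m$, the bounds on $s$ and $d$ give
\begin{equation}\label{small}
\kappa(v):=s\eta v^{\eta-2}\le\omega,\qquad|d|\eta v^{\eta-1}\le\sqrt\lambda,\qquad s|v^\eta-\tau|\le2\omega^2(\lambda+v^2).
\end{equation}
For the last one, use $|a^\eta-1|\le\eta(a+1/a)$ with $a=v/m$.

Let $v_*:=\max(1,\omega m)$. If $x\ge v_*(1+\kappa(v_*))$, choose $v\ge v_*$ with $v(1+\kappa(v))=x$. Otherwise take $v:=v_*$, and call $x$ \emph{exceptional} if moreover $v_*>1$. Exceptional points exist only when $m>1/\omega$, and they satisfy $x\le2\omega m$. Put $x':=x-\kappa(v)v$. For a nonexceptional $x$ we have $v\asymp1+x$, and either $x'=v\ge1$, or $v=1$ and $|x'|\le1$.

On the line $w=v+iz$, Taylor's formula gives $s(w^\eta-v^\eta)=i\kappa(v)vz+\zeta(z)$ with $|\zeta(z)|\le\omega z^2/2$. If a factor $p(w)$ is inserted in the integral (\ref{K}), the result is therefore $A\,I[p]$, where
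\begin{align*}
A&:=2^\eps\Gamma(1+\eps)\,v^{-1-\eta}\exp\bigl(v^2/2-xv+sv^\eta\bigr),\\
I[p]&:=\frac1\pi\int_{\R}p(w)\,(v/w)^{1+\eta}\exp\bigl(-z^2/2+i(v-x')z+\zeta(z)\bigr)\,dz.
\end{align*}
For all $x$ we have $|I[p]|\le\int|p(w)|e^{-z^2/4}\,dz$. The quantities $K$, $\partial_sK$, $\vt K$ and $(d\,\partial_s+\vt)^2K$ correspond to the factors
\[
1,\qquad w^\eta,\qquad xw/2,\qquad P(w)^2-xw/4,\qquad\text{where }P(w):=d\,w^\eta+xw/2.
\]

\emph{Nonexceptional points.} Let $\Phi$ be the standard normal distribution function. Since $|(v/w)^\eta-1|\le\eta|z|$, comparison with the case $\eta=0$, $\zeta=0$ shows that $I[1]$ and $I[(w/v)^\eta]$ both equal
\[
2ve^{x'v-v^2/2}(1-\Phi(x'))+O(\omega)\asymp1,
\]
and that $I[w/v]=\sqrt{2/\pi}\,e^{-(v-x')^2/2}+O(\omega)\asymp1$. By (\ref{small}), $|P(w)-P(v)|\le b|z|$ with $b:=\sqrt\lambda+x$. As $P(v)$ is real,
\[
I[P^2]\ge cP(v)^2-C|P(v)|b-Cb^2\ge-Cb^2.
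\]
Hence $K\asymp A$, and
\begin{equation}\label{Kder}
\partial_sK\asymp v^\eta K,\qquad\vt K\asymp xvK,\qquad(d\,\partial_s+\vt)^2K\ge-C(\lambda+xv)K.
\end{equation}
Also $v^2/2-xv=-x^2/2+(x-v)^2/2$, with $|x-v|\le1+\omega x$. Together with (\ref{small}), this yields
\begin{equation}\label{Ksize}
c\,e^{-\lambda-x^2}\le e^{-s\tau}K\le C\,e^{\lambda-x^2/4}.
\end{equation}

\emph{Exceptional points.} Here $v=\omega m$, so $A\le Ce^{s\tau+\lambda}$, and $|d|\le m^3$. All four quantities are thus $O(m^Ce^{s\tau+\lambda})$.

\emph{Averaging when $\lambda\ge\lambda_0$.} The constant $\lambda_0=\lambda_0(\delta)\ge1$ will be fixed below. By (\ref{lam}), $\E e^{-mY}=e^{-\lambda}$. So, for any $\lambda$,
\begin{equation}\label{Ylow}
\PP(Y\le2m)\ge e^{-\lambda}-e^{-2m^2}\ge e^{-\lambda}/2.
\end{equation}
Let $j:=13^{1/\delta}$ and $c_0:=1/(2j)$. Since $\iota\ge\delta$, we have $\E e^{-jmY}\le e^{-13\lambda}$. As $m^2\le2\lambda$, Markov's inequality gives $\PP(Y\le c_0m)\le e^{-12\lambda}$.

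Take $k$ so large that $2\omega\le c_0$. The range $c_0m<Y\le10m$ then has no exceptional points. By (\ref{Ksize}) and (\ref{Ylow}), it contributes at least $ce^{s\tau-10\lambda}$ to $g$. On it, $v^\eta\asymp\tau$ and $xv\asymp\lambda$. The other values of $Y$ contribute $O(\lambda^Ce^{s\tau-11\lambda})$ to $g$, $\partial_sg$ and $\vt g$, and at least $-C\lambda^Ce^{s\tau-11\lambda}$ to $(d\,\partial_s+\vt)^2g$. If $\lambda_0$ is large enough, independently of $k$, the lemma follows from (\ref{Kder}).

\emph{Averaging when $\lambda<\lambda_0$.} For large $k$ there are no exceptional points, and $m\asymp\tau\asymp1$. By (\ref{Kder})--(\ref{Ylow}), $g\asymp\partial_sg\asymp e^{s\tau}$. Next,
\[
\E\min(Y,1)\le C(1-\E e^{-mY})\le C\lambda,
\]
which gives $\vt g\le C\lambda g$. In the other direction, $\E[mYe^{-mY}]=\iota(m/\sqrt y)\lambda e^{-\lambda}\ge c\lambda$. For $B\ge1$, the event $Y>B$ contributes at most $Be^{-B}\PP(Y>1)\le CBe^{-B}\lambda$ to this expectation. For a large constant $B$ we thus have $\E[Y;Y\le B]\ge c\lambda$, and so $\vt g\ge c\lambda g$. Finally, (\ref{Kder}) gives $(d\,\partial_s+\vt)^2g\ge-C(\lambda g+\vt g)\ge-C\lambda g$.
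\end{proof}

\begin{proof}[Proof of Lemma~\ref{LR}]
By Lemma~\ref{Lg}, $\vt\log g(0,y)\asymp\lambda$. Integrating from $y$ to $\infty$ and using (\ref{lamreg}), we get $-\log g(0,y)\asymp\lambda$. Also $\partial_s\log g\asymp\tau$ on $[0,\Lambda/\omega]$. For large $k$, this interval therefore contains a unique $s_0(y)$ with $g(s_0(y),y)=1$, and $s_0\asymp\Lambda$.

By the implicit function theorem, $s_0$ is smooth and $-\vt s_0=\vt g/\partial_sg\asymp\Lambda$. By (\ref{g}), $R(y)=(2y)^\eps s_0(y)$. Hence $\vt\log R\le\eps-c\le-c/2$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LV}]
We have $Q_\infty(y)=(2y)^\eps H_0(y)\,q(y)$, where
\[
q(y):=\int_0^{s_0(y)}\bigl(1-g(s,y)\bigr)\,ds.
\]
Write $g_0:=g(0,y)$ and $\lambda_1:=\min(\lambda,1)$. The two preceding lemmas give $\int_0^{s_0}g\,ds\asymp(1-g_0)/\tau\asymp\lambda_1/\tau$. Therefore
\begin{equation}\label{q1}
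0\le q\le C\Lambda,\qquad-\vt q=\int_0^{s_0}\vt g\,ds\asymp\lambda_1\Lambda,
\end{equation}
which proves the first assertion.

Put $\chi:=(\vt g)^2/\partial_sg$. Differentiating once more, $\vt^2q=\chi(s_0)-\int_0^{s_0}\vt^2g\,ds$. At each $s$, apply Lemma~\ref{Lg} with $d$ equal to the value of $-\vt g/\partial_sg=O(\Lambda)$ at that point. The resulting inequality reads $\vt^2g-\partial_s\chi\ge-C\lambda g$. Integrating it, we find
\begin{equation}\label{q2}
\vt^2q\le\chi(0)+C\lambda\int_0^{s_0}g\,ds\le C\lambda^2g_0/\tau+C\Lambda\le C\Lambda,
\end{equation}
because $g_0\le e^{-c\lambda}$. By (\ref{q1}) and (\ref{lamreg}), $\int_a^1\vt^2q\,dy=[y\,\vt q]_a^1-\int_a^1\vt q\,dy$ stays bounded as $a\to0$. With (\ref{q2}), this shows that $\vt^2q$ is integrable at $0$.

Substitute $z=\theta y$ in the definition of $\cD$. With $c_\eps:=2^\eps/(\Gamma(1+\eps)\Gamma(1-\eps))\asymp1$, we get
\[
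\cD Q_\infty(y)=c_\eps y^\eps\int_0^1\bigl((\vt+1+\eps)q\bigr)(\theta y)\,\theta^{2\eps}(1-\theta)^{-\eps}\,d\theta.
\]
This is $O(y^\eps\lambda)$, and so is $\Delta(0,y)=H_0(y)(1-g_0)$. By (\ref{lamreg}), $V_\infty(y)\to0$ as $y\to\infty$. It is thus enough to show that $V_\infty$ is nonincreasing.

By Fubini's theorem, $\cD Q_\infty$ is locally absolutely continuous, and almost everywhere
\[
\vt\cD Q_\infty(y)=c_\eps y^\eps\int_0^1p(\theta y)\,\theta^{2\eps}(1-\theta)^{-\eps}\,d\theta,\qquad p:=(\vt+1+2\eps)\vt q+\eps(1+\eps)q.
\]
Split $(1-\theta)^{-\eps}$ into $1$ and the nonnegative remainder $(1-\theta)^{-\eps}-1$. The first part of the integral is
\[
\bigl[\theta^{1+2\eps}(\vt q)(\theta y)\bigr]_0^1+O(\eps\Lambda)=\vt q(y)+O(\eps\Lambda).
\]
By (\ref{q1}) and (\ref{q2}), $p\le C\Lambda$. So the second part is at most
\[
C\Lambda(y)\int_0^1\theta^{-1/3}\bigl((1-\theta)^{-\eps}-1\bigr)\,d\theta\le C\eps\Lambda(y).
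\]
Also $\vt\Delta(0,y)=H_0(y)\bigl(\eps(1-g_0)-\vt g_0\bigr)$, and $1-g_0\le C\lambda_1\le C\Lambda$. Altogether,
\[
y^{-\eps}\,\vt V_\infty\le-c\lambda g_0-c\lambda_1\Lambda+C\eps\Lambda.
\]
The first term on the right is at most $-c\Lambda$ when $\lambda\le1$, and the second is at most $-c\Lambda$ when $\lambda\ge1$. Hence $\vt V_\infty<0$ almost everywhere for large $k$.
\end{proof}

\section{Further comments}\label{Sfurther}

\subsection{Fixed degree}
Theorem~\ref{T1} is an exact classification when the degree is allowed to be any integer. For a fixed $k\ge2$, and in particular for the diameter, we prove only that (\ref{ratio}) is necessary. We do not know the least degree of a given limit law, or which limit laws of degree~2 are attained by the Euclidean diameter in a given dimension.

\subsection{Domains of attraction}
Our results give the form of a limit whenever there is one. They do not say for which distributions $D_n$ converges, and they do not give the law of $Z$ in closed form in the models of Example~2.3. By Theorem~\ref{T2}, convergence is a question about the laws of the variables $n^kZ_x$. A direct construction of $Z_x$ from the kernel would therefore be useful.

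\subsection{High dimensions}
Theorem~\ref{T2} and Lemma~\ref{Lpow} are uniform in the distribution and the kernel, so they apply when the dimension grows with $n$. Theorem~\ref{T1}(i) has no analogue for arbitrary triangular arrays. Indeed, every law $G$ is that of the maximum of $n$ independent variables with distribution function $G^{1/n}$.

\end{document}
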